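\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}
\def\sD{\mathsf D}\def\cP{\mathcal P}\def\cM{\mathcal M}
\def\e{\varepsilon}\def\bs{\backslash}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Decay of positive scalar curvature in rank two]
{Decay of positive scalar curvature on locally symmetric spaces of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scalar curvature of a complete metric of positive scalar curvature on a finite manifold cover of $\mathrm{SL}_3(\bZ)\bs\mathrm{SL}_3(\bR)/\mathrm{SO}(3)$, or of the Siegel threefold, decays faster than quadratically. The same holds for all locally symmetric manifolds of real and rational rank two and dimension at most seven, and for the moduli spaces $\cM_{0,5}$ and $\cM_{1,2}$.
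\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $M$ be a locally symmetric manifold of noncompact type and finite volume. Block and Weinberger proved that $M$ has a complete metric with $\scal\ge1$ if and only if its $\bQ$-rank is at least three \cite{BW}. In $\bQ$-rank at most one, the methods of Gromov and Lawson \cite{GL} exclude every complete metric with $\scal>0$. In $\bQ$-rank two the known obstruction needs a quantitative lower bound on the curvature. This leaves the problem of deciding whether positive scalar curvature is possible in $\bQ$-rank two once it is allowed to decay at infinity.

Given a complete metric $g$ on $M$ and a point $p\in M$, set
\[
  m(r)\ =\ \min\{\scal_g(x)\ |\ \dist_g(p,x)\le r\}\,.
\]
The critical rate is $m(r)\asymp r^{-2}$: this is where the known obstructions stop (\S\ref{S:earlier}). We exclude this rate, with any constant, in the basic examples.

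\begin{theorem}\label{T:main}
Suppose that the real rank and the $\bQ$-rank of $M$ both equal two, and that $\dim M\le7$. Then every complete metric on $M$ with $\scal>0$ satisfies
\begin{equation}\label{E:decay}
  \int_0^\infty r\,m(r)\,dr\ <\ \infty\,.
\end{equation}
In particular $r^2m(r)\to0$, and there is no complete metric with $\scal\ge c\,(1+\dist(p,\cdot))^{-2}$ for any $c>0$.
\end{theorem}

\noindent No relation between $g$ and the locally symmetric metric is assumed, and $g$ need not have bounded geometry. The theorem covers the torsion-free subgroups of finite index in $\mathrm{SL}_3(\bZ)$ and $\mathrm{Sp}_4(\bZ)$, and indeed all irreducible $M$ of $\bQ$-rank two and dimension at most seven. It also covers products of two cusped rank one manifolds, arithmetic or not, in these dimensions. We deduce it from the topological Theorem \ref{T:general} and from Proposition \ref{P:lss}.

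\begin{remark}[What is not proved]
I expect that a locally symmetric manifold of $\bQ$-rank two has no complete metric with $\scal>0$ at all. Theorem \ref{T:main} falls short of this in three ways. It allows metrics that satisfy \eqref{E:decay}; the failure of \eqref{E:decay} is used only in Lemma \ref{L:tips}. It requires $\dim M\le7$, for the regularity in Proposition \ref{P:slices}. And it requires the real rank to be two, in Proposition \ref{P:lss}.
\end{remark}

\subsection{Obstructions in codimension two}\label{S:earlier}

Let $n=\dim M$. The manifolds of Theorem \ref{T:main} are covered by the product of $\bR^2$ and a closed nilmanifold. Index theory excludes uniformly positive scalar curvature on such products \cite{GL,HPS}. The quadratic decay theorems of Gromov \cite{G1} and Zeidler \cite{Z} refine this to $\limsup r^2m(r)\le C$, with a constant $C>0$. To my knowledge this was the best available bound for an arbitrary complete metric on $M$. (Chang \cite{C} treats metrics in the coarse class of the locally symmetric one.) No argument that applies to all such products can give Theorem \ref{T:main}.

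\begin{example}\label{eg:torus}
Let $0<q<1$. The plane has a complete metric of positive curvature that equals $dr^2+r^{2q}d\theta^2$ near infinity. Its product with a flat torus $T^{n-2}$ has $m(r)\sim 2q(1-q)\,r^{-2}$.
\end{example}

The three-dimensional version of the problem is to distinguish the open solid torus from the open handlebodies of higher genus. Chodosh, Lai and Xu did this for metrics of bounded geometry \cite{CLX}. See also \cite{L}, and see \cite[Theorem 5.2]{CJJ} for the statement without that hypothesis. Theorem \ref{T:enclose} below is a weighted and quantitative statement of the same kind, and we include a proof. The use of the total curvature of limiting stable planes as a topological constraint is due to J.~Wang \cite{W}. We pass to dimension three by the weighted descent of Schoen and Yau \cite{SY}, with Gromov's $\mu$-bubbles \cite{G2,CL}. Descent has recently been extended to all dimensions \cite{BrW,BZ}, but we need uniform local estimates on the slices, which I have only in the smooth range.

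\subsection{Mixing}

Let $M$ be the interior of a compact aspherical $n$-manifold, with fundamental group $\Gamma$ and universal cover $X$. Remove an open collar of infinity from $M$ to obtain a compact manifold $M_0$, and let $X_0\subset X$ be its preimage. Define
\[
  \sD\ =\ H_2(X,X\setminus X_0;\bZ)\ \simeq\ H_2(X_0,\partial X_0;\bZ)\,.
\]
By Poincar\'e duality $\sD$ is isomorphic to $H^{n-2}(\Gamma;\bZ\Gamma)$. For a lattice of $\bQ$-rank two it is the Steinberg module.

\begin{definition}
The $\Gamma$-module $\sD$ is \emph{mixing} if for each $0\ne c\in\sD$ there is a homomorphism $\ell:\sD\to\bR$ such that $\ell(c)\neq0$, and such that for every $e\in\sD$ we have $\ell(\gamma e)\to0$ as $\gamma\to\infty$ in $\Gamma$.
\end{definition}

\noindent A mixing module is torsion-free. In Example \ref{eg:torus} the module $\sD=\bZ$ is not mixing.

\begin{theorem}\label{T:general}
Let $3\le n\le7$. Assume that $\sD$ is mixing, and that $\Gamma$ contains a finitely generated nilpotent subgroup of Hirsch length $n-2$. Then every complete metric on $M$ with $\scal>0$ satisfies \eqref{E:decay}.
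\end{theorem}

The proof slices a large part of $X$ down to a three-manifold $Y$ and a separating surface $\Sigma\subset Y$. The surface meets a large cube in an orbit of the nilpotent group with intersection number $\pm1$. The pieces of $\Sigma\cap X_0$ define classes in $\sD$. We show that each nonzero class occurs exactly as often as its negative, so that the intersection number is zero.

\subsection*{Organization of the paper}
The cancellation of classes is proved for complete slices in \S\ref{S:cancel}. In \S\ref{S:slicing} we construct the slices and prove Theorem \ref{T:general}. In \S\ref{S:examples} we check its hypotheses for locally symmetric spaces, using Siegel sets, and for surface bundles. Two analytic statements are postponed: the three-dimensional one is proved in \S\ref{S:enclose}, and the two-dimensional one in the appendix, \S\ref{S:surfaces}.

\section{A cancellation property}\label{S:cancel}

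In \S\S\ref{S:cancel}--\ref{S:slicing}, the manifold $M$ is as in Theorem \ref{T:general}, and $g$ is a complete metric with $\scal>0$, lifted to $X$. Set $r=\dist(\cdot,X_0)$ and $X_j=\{r\le j\}$. The group $\Gamma$ acts properly and cocompactly on each $X_j$. For a suitable constant $C$, the positive nonincreasing function $\varphi(t)=\frac12m(t+C)$ satisfies
\[
  \scal\ \ge\ 2\varphi(r)\,.
\]
Fix $o\in X_0$, and put $A=(16\pi+1)/\varphi(0)$.

\subsection{Relative cycles of bounded size}

A \emph{relative cycle} is a Lipschitz $2$-chain $z$ in $X$ whose boundary lies in $X\setminus X_0$. It has a class $[z]\in\sD$. If $\partial z=0$ then $[z]=0$, because $X$ is contractible. The \emph{size} of $z$ is the area of its part in $X_0$, counted with multiplicity.

\begin{lemma}\label{L:local}
\emph{(i)} There are a finite set $E\subset\sD$ and a constant $b$ with the following property. The class of any relative cycle $z$ of size at most $A$ is a sum of at most $b$ terms $\gamma e$, with $e\in E$ and $\dist(\gamma o,z\cap X_0)\le b$.

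\emph{(ii)} For each $0\ne c\in\sD$ there is a compact set $K_c\subset X_0$ that meets every relative cycle of size at most $A$ and class $\pm c$.
\end{lemma}

\begin{proof}
Retract $X$ onto $X_0$ along the collar, and fix a $\Gamma$-invariant triangulation of $X_0$. The Federer--Fleming deformation \cite[\S10.3]{E} pushes the retracted chain into the $2$-skeleton. It moves points a bounded distance, preserves $\partial X_0$, and multiplies the area outside $\partial X_0$ by at most a constant. The result is an integral simplicial cycle of $(X_0,\partial X_0)$ with a bounded number of simplices, counted with multiplicity. Its connected components are relative cycles, and there are finitely many possibilities for them modulo $\Gamma$. This proves (i).

Choose $\ell$ for $c$ as in the definition of mixing. If $[z]=\pm c$, then some term in (i) has $|\ell(\gamma e)|\ge|\ell(c)|/b$. Only finitely many pairs $(\gamma,e)$ satisfy this inequality, and (ii) follows.
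\end{proof}

\subsection{Slice pairs}

A \emph{weight} on a Riemannian manifold is a smooth positive function $\rho$. Its \emph{weighted scalar curvature} is
\[
  S(\rho)\ =\ \scal-2\Delta\log\rho-|\nabla\log\rho|^2\ =\ \scal-4\,\frac{\Delta\sqrt\rho}{\sqrt\rho}\,.
\]

\begin{definition}
A \emph{slice pair} $(Y,\Sigma)$ consists of a properly embedded oriented three-manifold $Y\subset X$ without boundary, and the oriented boundary $\Sigma=\partial\Omega$ of a smooth domain $\Omega\subset Y$. We require that each of $Y$ and $\Sigma$, with the induced metric, has a weight with $S\ge\varphi(r)$. Neither is assumed to be connected.
\end{definition}

Let $P$ be a component of $\Sigma$, with Gauss curvature $K_P$. It is complete, and
\begin{equation}\label{E:spectral}
  \int_P\varphi(r)\,\zeta^2\ \le\ \int_P 4|\nabla\zeta|^2+2K_P\,\zeta^2
\end{equation}
for all compactly supported Lipschitz functions $\zeta$. We recall the following result \cite[Theorem 1.1]{BC}. Suppose that $-\Delta+aK-W\ge0$ on a complete noncompact surface of Gauss curvature $K$, where $a>\frac14$ and $W\ge0$. Then the surface has finite topology, and $\int W\le2\pi a\chi$. We apply this with $a=\frac12$, or take $\zeta=1$ if $P$ is compact. It follows that
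\begin{equation}\label{E:total}
  P\text{ is a sphere or a plane, and}\quad\int_P\varphi(r)\ \le\ 8\pi\,.
\end{equation}
If $P\cap X_0$ is compact, then $P$ has a class $[P]\in\sD$. It is represented by any compact subsurface that contains $P\cap X_0$ in its interior. Spheres have class zero.

\begin{theorem}\label{T:cancel}
Let $(Y,\Sigma)$ be a slice pair in which every component of $\Sigma$ meets $X_0$ in a compact set. For each $0\ne c\in\sD$, the numbers of components with class $c$ and with class $-c$ are finite and equal.
\end{theorem}

\noindent The analytic input is the next theorem, whose proof occupies \S\ref{S:enclose}.

\begin{theorem}\label{T:enclose}
Let $Y$ be a complete connected oriented Riemannian three-manifold with a weight $\rho$ such that $S(\rho)\ge0$. Every compact subset of $Y$ lies in the interior of a compact smooth domain $U$ such that each component $T$ of $\partial U$ satisfies
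\[
  \int_TS(\rho)\ \le\ 4\pi\chi(T)+1\,.
\]
In particular, $T$ is a sphere or a torus.
\end{theorem}

\subsection{Proof of Theorem \ref{T:cancel}}

Let $\cP$ be the set of components of $\Sigma$ that meet $K_c$. It is finite. By \eqref{E:total} and Lemma \ref{L:local}, it contains every component of class $\pm c$. For each plane $P\in\cP$ choose a closed disc $\Delta_P\subset P$ with $P\cap X_0$ in its interior. For each sphere $P\in\cP$ set $\Delta_P=P$. Let
\[
  \mathcal B\ =\ \{0\}\cup\{\pm[P]\ |\ P\in\cP\}\,.
\]
Choose a compact set $K\subset X$ that contains $K_c$, all the $\Delta_P$, and $K_e$ for every nonzero difference $e$ of two elements of $\mathcal B$.

Apply Theorem \ref{T:enclose} to the finitely many components of $Y$ that meet $K$. We obtain a compact domain $U\subset Y$ with $K\cap Y$ in its interior. Each component of $\partial U$ is a sphere or a torus, misses $K$, and has size at most $(8\pi+1)/\varphi(0)$. The proof in \S\ref{S:enclose} gives the inequality of Theorem \ref{T:enclose} strictly, so we may perturb $\partial U$ to be transverse to $\Sigma$.

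Orient each circle $\kappa$ of $\Sigma\cap\partial U$ as part of the boundary of $\Sigma\cap U$. By \eqref{E:total} it bounds a disc $D_\kappa\subset\Sigma$, which we orient so that $\partial D_\kappa=\kappa$. Suppose that $\kappa$ lies on some $P\in\cP$. Then $P$ is a plane and $\kappa$ misses $\Delta_P$. So $D_\kappa$ either contains $\Delta_P$ or misses it, and is a relative cycle of class $\pm[P]$ or $0$. Call $\kappa$ a \emph{$c$-circle} if it lies on a member of $\cP$ and $[D_\kappa]=s(\kappa)\,c$ with $s(\kappa)=\pm1$.

On a plane $P\in\cP$ we have $P\cap U=\sum_{\kappa\subset P}D_\kappa$ as $2$-chains, since the two sides have the same boundary. Hence $[P]=\sum_{\kappa\subset P}[D_\kappa]$, and therefore
\[
  \#\{P\ |\ [P]=c\}-\#\{P\ |\ [P]=-c\}\ =\ \sum_{c\text{-circles }\kappa}s(\kappa)\,.
\]
We show that the $c$-circles on each component $T$ of $\partial U$ contribute zero to this sum.

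Let $\kappa\subset T$ be a $c$-circle. A disc in $T$ bounded by $\kappa$ would be a relative cycle of class $\pm c$ and size at most $A$ that misses $K_c$. So there is no such disc. Thus $T$ is a torus, and every $c$-circle on it is essential.

Let $\kappa'$ be any other circle of $\Sigma\cap T$ that is essential in $T$. It is disjoint from $\kappa$. So there are an oriented annulus $B\subset T$ and a sign $\sigma(\kappa')$ with $\partial B=\kappa-\sigma(\kappa')\kappa'$. The chain $B+\sigma(\kappa')D_{\kappa'}$ has boundary $\kappa$, and hence class $[D_\kappa]=\pm c$. Its size is at most $A$, so it meets $K_c$. Since $B$ misses $K_c$, the circle $\kappa'$ lies on a member of $\cP$. Now $B$ is itself a relative cycle, and
\[
  [B]\ =\ [D_\kappa]-\sigma(\kappa')[D_{\kappa'}]
\]
is a difference of two elements of $\mathcal B$. As $B$ misses $K$, this class is zero. So $\kappa'$ is a $c$-circle, and $s(\kappa')=\sigma(\kappa')s(\kappa)$.

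Finally, $\Sigma\cap T$ bounds $\Omega\cap T$, and so is zero in $H_1(T)$. Setting $\sigma(\kappa)=1$, this says that $\sum\sigma(\kappa')=0$, where the sum runs over all essential circles. Thus $\sum s(\kappa')=0$. \hfill\qed

\section{Uniform slices and the proof of Theorem \ref{T:general}}\label{S:slicing}

\subsection{Cubes and potentials}\label{S:cubes}

Let $\Lambda\le\Gamma$ be the given nilpotent subgroup. It is torsion-free, and so is a cocompact lattice in a simply connected nilpotent Lie group $N\simeq\bR^{n-2}$. Give $N$ a left-invariant metric. Since $M$ is aspherical, there is a smooth $\Lambda$-equivariant map $\beta$ from $N$ to the interior of $X_0$. It is Lipschitz, and preimages of sets of bounded diameter have uniformly bounded diameter. Intersection with the proper map $\beta$ defines a homomorphism $\iota:\sD\to\bZ$.

Choose exponential coordinates $x_1,\dots,x_{n-2}$ on $N$ adapted to the lower central series, with degrees $w_i$. Consider the cube $I=\{|x_i|\le\tau^{w_i}\}$, with faces $I_i^\pm$. By the Campbell--Hausdorff formula, right multiplication by an element of a fixed compact set changes $x_i$ by $O(\tau^{w_i-1})$ on $I$. So the distance between opposite faces tends to infinity with $\tau$.

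Fix a smooth function $\psi\ge0$ on $X$ whose support meets each $X_j$ in a compact set, and whose translates $\psi_\gamma$ sum to $1$. Let $F_i^\pm$ be the set of $\gamma\in\Gamma$ for which the support of $\psi_\gamma$ meets $\beta(I_i^\pm)$. Let $d_\Gamma$ be a word metric. Given $H_i,\delta>0$, define
\[
  h_i\ =\ \sum_{\gamma\in\Gamma}\min\{\delta\,d_\Gamma(\gamma,F_i^-)-H_i\,,\,H_i\}\ \psi_\gamma\,.
\]
If $\tau$ is large enough, then
\begin{equation}\label{E:h}
  |h_i|\le H_i\,,\qquad h_i=\pm H_i\ \text{ on }\beta(I_i^\pm)\,,\qquad
  |\nabla^kh_i|\le C_{j,k}\,\delta\ \text{ on }X_j\quad(k\ge1)\,,
\end{equation}
where the constants $C_{j,k}$ do not depend on $H_i$, $\delta$ or $\tau$.

For each large integer $L$, choose $\delta=\delta_L\le1/L$ so small that $2n|\nabla h_i|\le\varphi(L)$ on $X_L$. The constants $H_i$ are chosen below, independently of $L$. The cube $I=I_L$ is then chosen so that \eqref{E:h} holds.

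\subsection{The slices}

Consider a family of submanifolds $Z_L$, properly embedded in $\{r<L\}$, with weights $\rho_L$. Call the family \emph{uniform} if for each $j$ there are constants $\e_j>0$ and $C'_{j,k}$ such that the following holds for all large $L$ and all $y\in Z_L\cap X_j$. In the ball of $X$ with center $y$ and radius $\e_j$, the submanifold $Z_L$ is a single graph over its tangent space, with $C^k$ norm at most $C'_{j,k}$; and $|\nabla^k\log\rho_L|(y)\le C'_{j,k}$ for $k\ge1$.

\begin{proposition}\label{P:slices}
There are constants $H_i$ and uniform families of oriented weighted submanifolds
\[
  \{r<L\}=Z_L^0\ \supset\ Z_L^1\ \supset\ \cdots\ \supset\ Z_L^{n-2}
\]
with the following properties.

\emph{(i)} $Z^i_L$ is the boundary of a smooth domain in $Z^{i-1}_L$, and its weight satisfies $S\ge\varphi(r)$.

\emph{(ii)} $|h_i|\le H_i-1$ on $Z^i_L\cap X_0$.

\emph{(iii)} The intersection number of $Z_L^{n-2}$ with $\beta|_I$ is $\pm1$.
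\end{proposition}

\begin{proof}
Give $Z^0_L$ the weight $1$. Suppose that the uniform family $(Z,\rho)=(Z_L^{i-1},\rho_L^{i-1})$ has been constructed, and write $h=h_i$. Minimize
\[
  \int_{\partial\Omega}\rho\ -\ \int_\Omega h\rho
\]
among subsets of the members of a compact exhaustion of $Z$, and pass to a limit. This gives a set $\Omega\subset Z$ that is minimizing under compactly supported changes. Put $Z^i_L=\partial\Omega$.

\emph{The choice of $H_i$.} Let $y\in Z\cap X_0$ with $h(y)\ge2$, and let $B_t\subset Z$ be the ball of radius $t$ about $y$. Let $v(t)$ be the volume of $B_t\setminus\Omega$. Comparison with $\Omega\cup B_t$ gives
\[
  \area(\partial\Omega\cap B_t)+h(y)\,v(t)\ \le\ C\,v'(t)
\]
for almost all $t\le t_0$. Here $C$ and $t_0$ depend only on the uniform bounds for $(Z,\rho)$. If $y$ is in the support of the complement of $\Omega$, then the isoperimetric inequality yields $v(t)\ge t^{\dim Z}/C$. Since $v'$ is bounded, $h(y)$ is then at most a constant $C_i\ge2$ that depends on neither $L$ nor $H_i$. The same argument applies with $\Omega$ and its complement interchanged. Set $H_i=C_i+1$. Then (ii) holds. Moreover, $\Omega$ contains the points of $Z\cap\beta(I_i^+)$ and misses those of $Z\cap\beta(I_i^-)$.

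\emph{Regularity.} Over $X_j$, the sets $\Omega$ are almost minimizing with uniform constants. Since $\dim Z\le7$, every blow-up limit of such sets at boundary points is a half-space. The regularity theory for almost minimizers \cite[Part III]{M} and the Schauder estimates therefore show that $\partial\Omega$ is smooth and satisfies the uniform graph condition.

\emph{The weight.} Write $f=\log\rho$. Let $\nu$ and $\mathrm{II}$ be the outer normal and the second fundamental form of $\partial\Omega$. The mean curvature is $h-\partial_\nu f$. The second variation says that $-\Delta_\rho-q\ge0$, where $\Delta_\rho=\Delta+\nabla f\cdot\nabla$ on $\partial\Omega$ and
\[
  q\ =\ |\mathrm{II}|^2+(\mathrm{Ric}-\nabla^2f)(\nu,\nu)+\partial_\nu h\,.
\]
So on each component there is $u>0$ with $-\Delta_\rho u-qu=\lambda u$. Here $\lambda=0$ if the component is noncompact, and $\lambda\ge0$ is the first eigenvalue otherwise. The Gauss equation gives
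\[
  S_{\partial\Omega}(\rho u)\ =\ S_Z(\rho)+|\mathrm{II}|^2+h^2+2\partial_\nu h+2\lambda+|\nabla\log u|^2\ \ge\ S_Z(\rho)-2|\nabla h|\,.
\]
The total loss over all steps is at most $\varphi(L)\le\varphi(r)$, and this proves (i). If the component meets $X_j$, then a test function supported in a small ball bounds $\lambda$ in terms of $j$. The Harnack inequality and the Schauder estimates then bound all derivatives of $\log u$ over $X_j$. So the new family, with weight $\rho u$, is uniform.

\emph{The intersection number.} Perturb $\beta|_I$ slightly so that it is transverse to the slices, and let $J^i\subset I$ be the preimage of $Z^i_L$. It misses the faces $I_1^\pm,\dots,I_i^\pm$. We claim that its projection to the cube with coordinates $x_{i+1},\dots,x_{n-2}$ has degree $\pm1$. This is clear for $i=0$. If it holds for $J^{i-1}$, then the projection of $J^{i-1}\cap I_i^+$ also has degree $\pm1$. The preimage of $\Omega$ is a cobordism from $J^{i-1}\cap I_i^+$ to $J^i$, relative to the remaining faces, and the claim follows. The case $i=n-2$ is (iii).
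\end{proof}

\subsection{Limits}

Write $Y_L=Z_L^{n-3}$ and $\Sigma_L=Z_L^{n-2}$. Take any sequence $L\to\infty$ and any $\gamma_L\in\Gamma$. By uniformity, a subsequence of $(\gamma_LY_L,\gamma_L\Sigma_L)$ converges smoothly on compact subsets of $X$, with multiplicity one. We may assume that the orientations and the domains bounded by the $\gamma_L\Sigma_L$ converge as well. The forms $d\log\rho_L$ subconverge to closed forms with zero periods, and these define weights on the limit. So the limit is a slice pair. We call it a \emph{limit pair}.

Uniformity also provides $a_0>0$, the same for all limit pairs $(Y,\Sigma)$, such that
\begin{equation}\label{E:a0}
  \int_{B(x,1)}\varphi(r)\ \ge\ a_0\qquad\text{for all }x\in\Sigma\cap X_0\,.
\end{equation}
Here $B(x,1)$ is the intrinsic ball in $\Sigma$.

From now on we assume that \eqref{E:decay} fails. Equivalently,
\begin{equation}\label{E:diverge}
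  \int_0^\infty t\,\varphi(t)\,dt\ =\ \infty\,.
\end{equation}

\begin{lemma}\label{L:tips}
There is $R>0$ such that the following holds for every component $P$ of the surface of every limit pair. If $P$ is a plane, then any two points of $P\cap X_0$ are at intrinsic distance at most $R$. If $P$ is a sphere, then $P\cap X_0$ is covered by two intrinsic balls of radius $R$.
\end{lemma}

\noindent The proof is given in \S\ref{S:surfaces}. The lemma shows that Theorem \ref{T:cancel} applies to all limit pairs.

\subsection{Clusters}

Join two points of $\Sigma_L\cap X_0$ if their intrinsic distance in $\Sigma_L$ is at most $3R$. The classes of the equivalence relation so generated are the \emph{clusters} of $\Sigma_L$. A compact cluster $Q$ has a class $[Q]\in\sD$, represented by a small neighborhood of $Q$ in $\Sigma_L$. Let $n_L(c)$ be the number of clusters of class $c$.

\begin{lemma}\label{L:clusters}
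There is a constant $R'$ such that the following holds for all large $L$.

\emph{(i)} Every cluster is compact, with diameter at most $8R$ and area at most $A$.

\emph{(ii)} If $[Q']=\pm[Q]\ne0$, then $Q'$ lies within distance $R'$ of $Q$ in $X$.

\emph{(iii)} $n_L(c)=n_L(-c)<\infty$ for all $0\ne c\in\sD$.
\end{lemma}

\begin{proof}
Suppose that translates $\gamma_L\Sigma_L$ converge to the surface $\Sigma$ of a limit pair, and let $P$ be a component of $\Sigma$. If $P$ is a sphere, set $\Delta=P$. If $P$ is a plane, let $\Delta$ be a closed disc that contains the $4R$-neighborhood of $P\cap X_0$. Let $\Delta_L\subset\gamma_L\Sigma_L$ converge to $\Delta$. For large $L$, the set $\Delta_L\cap X_0$ lies close to $P\cap X_0$. It is therefore a union of clusters, of total area at most $A$ by \eqref{E:total}. Lemma \ref{L:tips} gives the following description.
\begin{itemize}
\item If $P$ is a plane, then $\Delta_L$ contains at most one cluster, and $[\Delta_L]=[P]$.
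\item If $P$ is a sphere, then $\Delta_L$ contains at most two clusters, and their classes sum to zero.
\end{itemize}
In both cases the clusters have diameter at most $8R$.

If (i) failed along a sequence $L\to\infty$, we could translate a point of an offending cluster into a fixed compact set and pass to a limit. This would contradict the description above.

By (i) and Lemma \ref{L:local}(i), there is a finite set $E'\subset\sD$, independent of $L$, such that every cluster $Q$ has class $\gamma e$ with $e\in E'$ and with $\gamma o$ at bounded distance from $Q$. If $e\ne0$, then every cluster of class $\pm\gamma e$ meets $\gamma K_e$. This proves (ii). Distinct clusters are $3R$ apart in the properly embedded surface $\Sigma_L$, so it also proves the finiteness in (iii).

Suppose that the equality in (iii) fails along a sequence $L\to\infty$. After translating and passing to a subsequence, we may assume that it fails for a fixed $0\ne c\in E'$, and that the slices converge to a limit pair $(Y,\Sigma)$. All clusters of class $\pm c$ meet $K_c$. So for large $L$ they lie in the sets $\Delta_L$ attached to the finitely many components of $\Sigma$ that meet $K_c$. A sphere contributes equally to $n_L(c)$ and $n_L(-c)$. A plane contributes one cluster of class $\pm c$ if it has that class, and none otherwise. Theorem \ref{T:cancel} now gives $n_L(c)=n_L(-c)$, a contradiction.
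\end{proof}

\subsection{Proof of Theorem \ref{T:general}}

Assume \eqref{E:diverge}, and take $L$ large. Let $Q$ be a cluster that meets $\beta(I)$. The points of $N$ that $\beta$ maps to within distance $R'$ of $Q$ form a set whose diameter is bounded independently of $L$. We claim that this set lies in $I$. Otherwise a point of some $\beta(I_i^\pm)$ lies at bounded distance from $Q$. But $|h_i|=H_i$ at that point, while $|h_i|\le H_i-1$ on $Q$. Since $\delta_L\to0$, this contradicts \eqref{E:h} for large $L$.

It follows that the intersection number of $Q$ with $\beta|_I$ is $\iota([Q])$. By Lemma \ref{L:clusters}(ii), the same formula holds for every cluster $Q'$ with $[Q']=\pm[Q]\ne0$. Hence
\[
  \Sigma_L\cdot\beta|_I\ =\ \sum_{\{c,-c\}}\big(n_L(c)-n_L(-c)\big)\,\iota(c)\,,
\]
where the sum runs over the pairs $\{c,-c\}$ of nonzero classes that contain the class of a cluster meeting $\beta(I)$. The right side vanishes by Lemma \ref{L:clusters}(iii). The left side is $\pm1$ by Proposition \ref{P:slices}(iii). This contradiction proves \eqref{E:decay}. \hfill\qed

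\section{Locally symmetric spaces and surface bundles}\label{S:examples}

A metric that violates \eqref{E:decay} pulls back to such a metric on any finite cover. So the next proposition, together with Theorem \ref{T:general}, proves Theorem \ref{T:main}.

\begin{proposition}\label{P:lss}
Let $M$ be a locally symmetric $n$-manifold of noncompact type and finite volume, with real rank and $\bQ$-rank equal to two. After passing to a finite cover, $M$ is the interior of a compact aspherical manifold, $\sD$ is mixing, and $\Gamma$ contains a finitely generated nilpotent subgroup of Hirsch length $n-2$.
\end{proposition}

\begin{proof}
By Margulis' arithmeticity theorem, we may assume that $\Gamma$ is a neat arithmetic subgroup of a semisimple $\bQ$-group $\mathbf G$, or that $M$ is a product of two cusped rank one manifolds.

Consider the first case, and set $G=\mathbf G(\bR)$. A minimal $\bQ$-parabolic subgroup $\mathbf P$ is also minimal over $\bR$. Its unipotent radical has dimension $n-2$, and $\Gamma$ meets it in a lattice. By Borel and Serre \cite{BS}, the manifold $M$ is the interior of a compact manifold, and $\sD\simeq H_1(\mathcal T_\bQ)$, where $\mathcal T_\bQ$ is the rational Tits building. This is a subgraph of the real building $\mathcal T_\bR$. The latter is a bipartite graph, whose girth $2k$ is the order of the Weyl group. Its edges are the points of the compact space $G/\mathbf P(\bR)$, and its circuits of length $2k$ are the apartments. Orient all edges from the first type of vertex to the second. A continuous function $a$ on $G/\mathbf P(\bR)$ defines a homomorphism
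\[
  \ell_a\Big(\sum n_CC\Big)\ =\ \sum n_C\,a(C)\,,
\]
and these homomorphisms separate the elements of $\sD$. By the Solomon--Tits theorem, $\sD$ is generated by the classes $e$ of rational apartments. So it suffices to show that $\ell_a(\gamma e)\to0$ for each such $e$.

Let $F$ be the flat in the symmetric space whose boundary is the apartment of $e$. Each of its $2k$ Weyl chambers lies in a Siegel set. Only finitely many $\Gamma$-translates of a Siegel set meet a given compact set \cite[\S15]{B}. So $\gamma F$ leaves every compact set as $\gamma\to\infty$.

Given a sequence $\gamma\to\infty$, pass to a subsequence along which each of the $2k$ edges of $\gamma e$ converges. The limits form a closed edge path of length $2k$ in $\mathcal T_\bR$. If this path were a circuit, then it would be an apartment. A flat depends continuously on a pair of opposite chambers in its boundary, so the flats $\gamma F$ would converge, which they do not. Since the girth is $2k$, the image of the path is therefore a tree. So the path is zero as a $1$-chain, and $\ell_a(\gamma e)\to0$.

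In the second case, the product of two cusp groups is virtually nilpotent of Hirsch length $n-2$. By the K\"unneth formula, $\sD$ is the group of finitely supported measures on the product of the two spheres at infinity that is generated by the elements
\begin{equation}\label{E:rect}
  ([\xi]-[\xi'])\otimes([\eta]-[\eta'])\,,
\end{equation}
where $\xi,\xi'$ and $\eta,\eta'$ are parabolic points of the two factors. A geodesic between two parabolic points projects properly to the quotient. So if $\gamma\to\infty$ in the first factor, then the distance from $\gamma\xi$ to $\gamma\xi'$ on the sphere tends to zero, and likewise in the second factor. Again, continuous functions provide the required homomorphisms.
\end{proof}

\begin{theorem}\label{T:bundles}
Let $M$ be the interior of the total space of a fibre bundle whose base $B$ and fibre $F$ are compact connected orientable surfaces with nonempty boundary and negative Euler characteristic. Then every complete metric on $M$ with $\scal>0$ satisfies \eqref{E:decay}. In particular, this holds for the finite manifold covers of the moduli spaces $\cM_{0,5}$ and $\cM_{1,2}$.
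\end{theorem}

\begin{proof}
The boundary circles of the fibres over an essential loop in $B$ give a subgroup $\bZ^2\le\Gamma$. Choose finite area hyperbolic structures on the interiors of $B$ and $F$. The boundary components of the universal covers $\widetilde B$ and $\widetilde F$ then correspond to the parabolic points on two circles. As $X_0\simeq\widetilde B\times\widetilde F$, the module $\sD$ is generated by the measures \eqref{E:rect}, and $\Gamma$ acts, up to sign, by permuting the parabolic points in each factor.

Let $\gamma\to\infty$. After passing to a subsequence, either the image of $\gamma$ in $\pi_1B$ tends to infinity, or $\gamma=\gamma'\gamma_0$ with $\gamma_0$ fixed and $\gamma'\to\infty$ in $\pi_1F$. In the first case $\gamma\xi$ and $\gamma\xi'$ approach each other. In the second case $\gamma\eta$ and $\gamma\eta'$ do. So $\sD$ is mixing, and Theorem \ref{T:general} applies. The moduli spaces have finite covers of this form, by forgetting a marked point.
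\end{proof}

\section{Proof of Theorem \ref{T:enclose}}\label{S:enclose}

We make a conformal change after which the scalar curvature is at least $-1$ and the given compact set is enclosed by a surface of very small area. A stable surface of small area then satisfies the Gauss--Bonnet estimate up to a small error.

We may assume that $Y$ is noncompact, and that the given compact set $K$ is a connected smooth domain. Let $K'$ be a connected compact smooth domain with $K$ in its interior. Write $g$ for the metric of $Y$, and set $f=\log\rho$ and $S=S(\rho)$. By completeness there is a smooth proper function $d:Y\to[0,\infty)$ with $|\nabla d|\le1$. Unmarked gradients and integrals refer to $g$.

\subsection{A conformal factor}

The metric $\hat g=\rho g$, which may be incomplete, has scalar curvature $\rho^{-1}(S+\frac12|\nabla f|^2)$. Minimize
\[
  \int\Big(8|\hat\nabla x|^2+\tfrac14|\hat\nabla f|^2x^2+\tfrac13x^6\Big)\,d\mathrm{vol}_{\hat g}
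\]
among functions that equal $1$ on $K$ and vanish outside a large compact domain. As the domain grows, the minimizers increase and their energies decrease. The limit is a locally Lipschitz function $x$ of finite energy, with $0<x\le1$. Outside $K$ it is smooth and satisfies
\begin{equation}\label{E:x}
  8\hat\Delta x\ =\ \tfrac14|\hat\nabla f|^2x+x^5\,.
\end{equation}
Put $\omega=x^4\rho$. Finiteness of the energy implies that $\int\omega^{3/2}$ and $\int\omega^{1/2}|\nabla\log\omega|^2$ are finite. By the Cauchy--Schwarz inequality, so is $\int\omega|\nabla\log\omega|$.

\subsection{An enclosing surface of small area}

Let $\theta:\bR\to[0,1]$ be a $1$-Lipschitz function that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $a$ and $b$, the function
\[
  \eta\ =\ \theta(-a^{-1}\log\omega)\ \theta(b^{-1}d)
\]
has compact support and equals $1$ on $K'$. On its support we have $\omega\le e^a\omega^{3/2}$. Hence
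\[
  \int\omega|\nabla\eta|\ \le\ \frac1a\int\omega|\nabla\log\omega|\ +\ \frac{e^a}b\int\omega^{3/2}\,.
\]
Let $0<\e<\frac12$. Choosing first $a$ and then $b$, we make the right side smaller than $\e$. After smoothing $\eta$, the coarea formula gives a compact smooth domain $U_0\supset K'$ with $\int_{\partial U_0}\omega<\e$.

Choose $0<t<1$ so small that $y=x+t$ satisfies $\int_{\partial U_0}y^4\rho<\e$, and set $g'=y^4\rho\,g$. By \eqref{E:x}, the scalar curvature of $g'$ outside $K$ satisfies
\begin{equation}\label{E:scalprime}
  y^4\rho\,\scal'\ \ge\ S+\tfrac14|\nabla f|^2-y^4\rho\,.
\end{equation}

\subsection{A barrier}

There are a regular value $d_1$ of $d$, and a smooth function $k\ge0$ on $\{d<d_1\}$, such that $k=0$ on $U_0\subset\{d<d_1\}$, such that $k\to\infty$ as $d\to d_1$, and such that
\begin{equation}\label{E:k}
  |\nabla k|\ \le\ \tfrac14t^2(k^2+\rho)\,.
\end{equation}
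Indeed, take $k$ to be a function of $d$. On a compact interval beyond $\max_{U_0}d$, the positive lower bound for $\rho$ allows $k$ to become positive. From there on, a solution of $k'=ck^2$ with $0<c\le t^2/4$ blows up in finite time.

Put $h=-\rho^{-1/2}k$, and minimize
\[
  \area_{g'}(\partial U)\ -\ \int_Uh\ d\mathrm{vol}_{g'}
\]
among sets with $K\subset U\Subset\{d<d_1\}$. Since $h\to-\infty$, the level sets of $d$ near $d_1$ are barriers, and a minimizer exists; compare \cite[\S3]{CL}. Comparison with $U_0$ gives $\area_{g'}(\partial U)<\e$.

We claim that $\partial U$ misses $K$ if $\e$ is small. On $K'$ the metric $g'$ is bi-Lipschitz to $g$, with constants independent of $\e$ and $t$. As $U\supset K$, the relative isoperimetric inequality in $K'$ shows that $K'\setminus U$ has volume $O(\e^{3/2})$. On the other hand $h=0$ on $K'$, so adding to $U$ a ball contained in $K'$ does not decrease the perimeter. This gives a lower bound, independent of $\e$, for the volume of $K'\setminus U$ whenever the support of the complement of $U$ comes close to $K$. The claim follows. Thus $\partial U$ is a smooth closed stable surface with mean curvature $h$ in the metric $g'$.

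\subsection{The stability inequality}

Let $T$ be a component of $\partial U$. The second variation with test function $1$, the Gauss equation and the Gauss--Bonnet theorem give
\[
  \int_T\Big(\scal'+\tfrac32h^2-2|\nabla'h|_{g'}\Big)\,y^4\rho\ \le\ 4\pi\chi(T)\,.
\]
By \eqref{E:scalprime}, the integrand is at least
\[
  S-y^4\rho+\tfrac14|\nabla f|^2+\tfrac32y^4k^2-y^2k|\nabla f|-2y^2|\nabla k|\,.
\]
We have $\frac14|\nabla f|^2-y^2k|\nabla f|+y^4k^2\ge0$. Since $y\ge t$, the bound \eqref{E:k} gives $2y^2|\nabla k|\le\frac12y^4(k^2+\rho)$. So the integrand is at least $S-2y^4\rho$, and
\[
  \int_TS\ \le\ 4\pi\chi(T)+2\area_{g'}(T)\ <\ 4\pi\chi(T)+1\,.
\]
The surface $T$ is orientable and $S\ge0$, so $T$ is a sphere or a torus. \hfill\qed

\section{Appendix: surfaces with thin necks}\label{S:surfaces}

Here we prove Lemma \ref{L:tips}. Let $P$ be a component of the surface of a limit pair. All balls and distances are intrinsic. The idea is that \eqref{E:diverge} forces a thin neck around each point of $P\cap X_0$, and that \eqref{E:spectral} allows at most two thin ends.

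\subsection{A Gauss--Bonnet inequality}

Let $W\subset P$ be a compact connected smooth domain whose complement has components $U_1,\dots,U_k$, so that $\chi(W)=2-k$. Let $w=\dist(\cdot,W)$, and choose $0<t_i<\sup_{U_i}w$. We claim that
\begin{equation}\label{E:GB}
  \int_W\varphi(r)\ \le\ 4\pi(2-k)\ +\ C\sum_{i=1}^k\frac{\area(U_i\cap\{w\le t_i\})}{t_i^2}
\end{equation}
with an absolute constant $C$.

Let $\kappa_i$ be the total geodesic curvature of $\partial U_i$, viewed as part of $\partial W$. Let $l_i(s)$ be the length of $U_i\cap\{w=s\}$, and let $G_i(s)$ be the integral of $K_P$ over $U_i\cap\{w\le s\}$. For $s<t_i$ this last set is connected and planar, with at least two boundary components, so its Euler characteristic is at most zero. The Fiala--Hartman inequalities \cite{H} (see also \cite{BC}) give $G_i(s)\le\kappa_i-l_i'(s)$ for almost all $s$, and $l_i(b)-l_i(a)\le\int_a^bl_i'$.

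Fix a smooth nonincreasing function $\theta$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Put $\zeta_i(s)=\theta(s/t_i)$. Define $\zeta=1$ on $W$ and $\zeta=\zeta_i(w)$ on $U_i$. Two integrations by parts give
\[
  \int_{U_i}K_P\,\zeta^2\ =\ -\int G_i\,(\zeta_i^2)'\,ds\ \le\ \kappa_i-\int l_i\,(\zeta_i^2)''\,ds\,.
\]
Substitute $\zeta$ in \eqref{E:spectral}, and use $\int_WK_P+\sum\kappa_i=2\pi\chi(W)$. This proves \eqref{E:GB}.

\subsection{Thin scales}

Fix $\e>0$ with $3C\e<\min\{a_0,4\pi\}$. Take at most three points $x_i\in P\cap X_0$, and let $a(s)$ be the sum of the areas of the balls $B(x_i,s)$. Call $t\ge1$ \emph{thin} if $a(4t)\le\e t^2$. Since $r\le\dist(x_i,\cdot)$ on $P$, and $\varphi$ is nonincreasing, \eqref{E:total} gives
\[
  a(s)\varphi(s)+\int_0^sa\,d(-\varphi)\ \le\ 24\pi\qquad\text{for all }s\,.
\]
If no $t\in[t_0,t_1]$ is thin, then the left side at $s=4t_1$ is at least $\frac\e8\int_{4t_0}^{4t_1}s\,\varphi(s)\,ds$. By \eqref{E:diverge}, there are arbitrarily large thin scales, and there is one below a constant $t_*$ that depends only on $\varphi$ and $\e$. Set $R=10\,t_*$.

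\subsection{Proof of Lemma \ref{L:tips}}

Suppose that the lemma fails for $P$. If $P$ is a sphere, there are $x_1,x_2,x_3\in P\cap X_0$ at mutual distances greater than $R$. If $P$ is a plane, there are two such points $x_1,x_2$, and we let $x_3$ be the point at infinity. Choose a thin $t\le t_*$. For each finite $x_i$, choose a compact connected smooth domain $D_i$ with
\[
  B(x_i,2t)\ \subset\ D_i\ \subset\ B(x_i,3t)\,.
\]
These domains are disjoint.

First suppose that some $D_i$ separates the other two points. Let $U_1,U_2$ be the components of $P\setminus D_i$ that contain those points, and let $W=P\setminus(U_1\cup U_2)$. Take $t_1=t_2=t$. The sets $U_j\cap\{w\le t\}$ lie in $B(x_i,4t)$, and $W\supset B(x_i,1)$. So \eqref{E:a0} and \eqref{E:GB} give $a_0\le2C\e$, contrary to the choice of $\e$.

Now suppose that no $D_i$ separates the other two points. For each finite $x_i$, remove from $P$ the closure of the component of $P\setminus D_i$ that contains the other two points. This leaves a disc $U_i\ni x_i$ with $\partial U_i\subset\partial D_i$. The discs $U_i$ have disjoint compact closures. Take $t_i=t$ for these discs. If $P$ is a plane, choose a thin $t_3$ with $U_1\cup U_2\subset B(x_1,t_3)$. Then let $U_3$ be the unbounded component of the complement of a compact connected smooth domain that lies between $B(x_1,2t_3)$ and $B(x_1,3t_3)$. In both cases put $W=P\setminus(U_1\cup U_2\cup U_3)$. Each term of the sum in \eqref{E:GB} is at most $\e$. So $0\le-4\pi+3C\e$, again contrary to the choice of $\e$. \hfill\qed

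\end{document}
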